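# Stochastic evolution equations with memory and fully local monotone coefficients: well-posedness without compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence, uniqueness and continuous dependence of probabilistically strong solutions for path-dependent stochastic evolution equations in a general Gelfand triple. The local monotonicity condition is integrated in time, involves the supremum norm of the past, and has a rate depending on both paths. We need no compact embedding, weak continuity, polynomial growth or moment assumption. The coefficients may be random, and the noise may contain delayed gradients. The main step shows that the Galerkin projection error vanishes in probability, even when the projections are not uniformly bounded on $V$.

## 1. Known results and the main theorem

### 1.1 Previous work

Let $V\subset H\subset V^*$ be a Gelfand triple. For equations $du=A(t,u)\,dt+B(t,u)\,dW$ without memory, the standard assumption is

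$$2\langle A(t,x)-A(t,y),x-y\rangle+\|B(t,x)-B(t,y)\|^2\le (f(t)+\rho(x)+\eta(y))\,|x-y|_H^2. \tag{1}$$

Pardoux [P] and Krylov–Rozovskii [KR] treated $\rho=\eta=0$. The strongest extensions known to me are the following.

* **Liu and Röckner** [LR1] allow one of $\rho,\eta$ to be nonzero. In [LR2] both may be nonzero, for additive noise and a compact embedding $V\subset H$. They remark that compactness can be removed if $\rho=0$ or $\eta=0$.
* **Röckner, Shang and Zhang** [RSZ] allow both terms together with multiplicative noise. They assume a compact embedding, deterministic coefficients and polynomial growth. Gradient-dependent noise is allowed under further restrictions.
* **Agresti and Veraar** [AV] need no compactness. They require a Hilbert space $V$, a nondegenerate quasilinear structure and local Lipschitz bounds. This excludes the $p$-Laplace and porous medium operators.
* **Röckner, Zhu and Zhu** [RZZ, Theorem 4.2] treat equations with memory, under an integrated version of (1) with the supremum norm on the right. They explain why the usual monotonicity argument fails for this norm, and use martingale solutions and the Yamada–Watanabe theorem instead. They need compactness, a weak continuity condition, deterministic coefficients, $p\ge2$, polynomial growth, noise of linear growth in the supremum norm, and a uniform bound on the projections of the initial history.

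Other variational results with memory, such as [Z, LYL, LW], concern monotone principal parts. In finite dimensions, monotonicity in the supremum norm is known to suffice [RS, MS], also with an Osgood modulus [G].

### 1.2 Setting

Let $V$ be a separable reflexive Banach space, continuously and densely embedded in a Hilbert space $(H,|\cdot|)$. Fix $p\in(1,\infty)$, $p'=p/(p-1)$, $T>0$ and $h\ge0$. Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$, defined on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\mathbb P)$ satisfying the usual conditions. Let $\mathcal L$ be the space of Hilbert–Schmidt operators from $U$ to $H$. Put

$$\mathbb V=L^p(0,T;V),\qquad \mathbb V^*=L^{p'}(0,T;V^*),\qquad \mathbb L=L^2(0,T;\mathcal L),$$

$$\mathcal E_t=C([-h,t];H)\cap L^p(-h,t;V),\qquad |u|_t=\sup_{-h\le s\le t}|u(s)|,\qquad \|u\|_{\mathcal E_t}=|u|_t+\|u\|_{L^p(-h,t;V)}.$$

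Write $\mathcal E=\mathcal E_T$. If $h=0$, then $\mathcal E_0=H$.

The coefficients are maps $A:\Omega\times\mathcal E\to\mathbb V^*$ and $B:\Omega\times\mathcal E\to\mathbb L$. They are assumed *nonanticipative*: for each $t$, their restrictions to $(0,t)$ are $\mathcal F_t\otimes\mathcal B(\mathcal E_t)$-measurable functions of $(\omega,u|_{[-h,t]})$. A random integrable function with an adapted indefinite integral has a progressive version, by Lebesgue differentiation. We always use such versions.

A *solution* with history $\psi$ is an adapted process $u$ with paths in $\mathcal E$ such that, almost surely,

$$u|_{[-h,0]}=\psi,\qquad u(t)=\psi(0)+\int_0^tA(u)\,ds+\int_0^tB(u)\,dW\quad(0\le t\le T). \tag{2}$$

Define

$$\mathcal C_t(u)=\int_0^t\big(2\langle A(u),u\rangle+\|B(u)\|_{\mathcal L}^2\big)ds,$$

$$\mathcal D_t(u,v)=\int_0^t\big(2\langle A(u)-A(v),u-v\rangle+\|B(u)-B(v)\|_{\mathcal L}^2\big)ds.$$

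A *gauge* is a continuous nondecreasing function $\theta:[0,\infty)\to[0,\infty)$ with $\theta(r)\ge r$. We assume there are finite random variables $K_R\ge1$, $R\in\mathbb N$, such that the following hold for all $\omega$, all $R$ and all $t\in[0,T]$.

**(A1) Hemicontinuity.** If $u\in\mathcal E$, and $w\in C([-h,T];V)$ vanishes on $[-h,0]$, then $\lambda\mapsto\int_0^T\langle A(u+\lambda w),w\rangle ds$ is continuous at $0$.

**(A2) Boundedness.** If $\|u\|_{\mathcal E}\le R$, then $\|A(u)\|_{\mathbb V^*}+\|B(u)\|_{\mathbb L}\le K_R$.

**(A3) Local monotonicity.** If $\|u\|_{\mathcal E},\|v\|_{\mathcal E}\le R$, then

$$\mathcal D_t(u,v)\le\int_0^t\rho_R(u,v)(s)\,\theta_R(|u-v|_s^2)\,ds+K_R\,\kappa_R(\|u-v\|_{\mathcal E_0}),\qquad \int_0^T\rho_R(u,v)\,ds\le K_R.$$

Here $\rho_R:\Omega\times\mathcal E^2\to L^1(0,T)$ is nonnegative and nonanticipative. The function $\theta_R$ is a gauge with $\int_0^1dr/\theta_R(r)=\infty$, so $\theta_R(0)=0$. The function $\kappa_R$ is nondecreasing, with $\kappa_R(0)=\kappa_R(0+)=0$.

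**(A4) Coercivity.** There are a progressive $f\ge0$ with $\int_0^Tf\,ds<\infty$ and a gauge $\gamma$ with $\int_1^\infty dr/\gamma(r)=\infty$ such that, whenever $\|u\|_{\mathcal E_0}\le R$:

* (a) $\mathcal C_t(u)\le K_R+\int_0^tf(s)\gamma(|u|_s^2)\,ds$;
* (b) $\mathcal C_t(u)\le K_R-K_R^{-1}\int_0^t\|u\|_V^p\,ds$, provided also $|u|_T\le R$.

### 1.3 Results

**Theorem 1.** *Assume (A1)–(A4). For every $\mathcal F_0$-measurable $\psi:\Omega\to\mathcal E_0$, equation (2) has a unique solution $u^\psi$ on the given stochastic basis. If $\psi_i\to\psi$ in $\mathcal E_0$ in probability, then $|u^{\psi_i}-u^\psi|_T\to0$ in probability.*

**Corollary 2 (no memory).** *Let $A(t,\omega,x)\in V^*$ and $B(t,\omega,x)\in\mathcal L$ be progressively measurable, with $A$ hemicontinuous in $x\in V$. Let $c>0$, let $f\ge0$ be progressive with integrable paths, and let $\Lambda:[0,\infty)\to[0,\infty)$ be any nondecreasing function. Suppose that*

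$$2\langle A(t,x)-A(t,y),x-y\rangle+\|B(t,x)-B(t,y)\|_{\mathcal L}^2\le\Lambda(|x|+|y|)\big(f(t)+\|x\|_V^p+\|y\|_V^p\big)|x-y|^2,$$

$$2\langle A(t,x),x\rangle+\|B(t,x)\|_{\mathcal L}^2\le f(t)(1+|x|^2)-c\|x\|_V^p,$$

$$\|A(t,x)\|_{V^*}^{p'}+\|B(t,x)\|_{\mathcal L}^2\le\Lambda(|x|)\big(f(t)+\|x\|_V^p\big).$$

*Then the conclusions of Theorem 1 hold for every $\mathcal F_0$-measurable initial value in $H$.*

To deduce the corollary, take $h=0$. Dominated convergence gives (A1), and integration in time gives (A2)–(A4).

**What is new.** Theorem 1 needs none of the restrictions listed above for [RZZ], and it allows an Osgood modulus. To my knowledge it is new even without memory. Corollary 2 removes compactness, deterministic coefficients, polynomial growth and the extra conditions on the noise from the well-posedness theorems of [RSZ]. It also contains the global existence and uniqueness statements of [AV] for separable spaces. Section 6 gives the comparisons and two examples.

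We do not treat jump noise, noncoercive local theory, or martingale solutions in the absence of (A3), such as those of [RZZ, Theorem 2.1].

**Method.** The usual proof compares an approximation with its weak limit, using an exponential weight. Here the weight would depend on the approximation, and it would not control the supremum norm. Instead we prove that approximations are Cauchy in probability, as Krylov [K] did for Euler schemes in finite dimensions. The obstacle is the error between two different Galerkin spaces. Proposition 7 removes it, and is the main new ingredient.

## 2. Tools

Choose an orthonormal basis $(e_i)\subset V$ of $H$ whose span is dense in $V$. Put $V_n=\operatorname{span}(e_1,\dots,e_n)$ and $P_ny=\sum_{i\le n}\langle y,e_i\rangle e_i$ for $y\in V^*$. If $\dim H<\infty$, set $V_n=H$ for large $n$. We use no bound on $P_n$ in $V$ or $V^*$ that is uniform in $n$.

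Every separable Banach space has an equivalent Gâteaux differentiable norm, and we give $V$ such a norm. The derivative $J:V\to V^*$ of $\|\cdot\|_V^p/p$ is monotone and norm-to-weak continuous, and

$$\langle Jx,x\rangle=\|x\|_V^p=\|Jx\|_{V^*}^{p'}.$$

For $g\in L^p_{\rm loc}([0,\infty);V)$, the equation $w'=P_nJ(g-w)$ in $V_n$ has a unique global solution for each initial value. Indeed, Carathéodory's theorem gives local existence, while monotonicity gives uniqueness and

$$|w(t)|\le|w(0)|+\int_0^t|P_nJg|\,ds. \tag{3}$$

By Arzelà–Ascoli and uniqueness, $w$ depends continuously on $(w(0),g)$. Hence it is adapted when the data are.

We use two published results.

**(I) Itô's formula** ([GK]; [GS, Theorem 2.1]). Let $M$ be an $H$-valued càdlàg locally square integrable martingale. Let $v,y$ be progressive, with paths in $L^p(0,T_1;V)$ and $L^{p'}(0,T_1;V^*)$. Suppose $v(t)=\int_0^ty\,ds+M_t$ for almost every $(t,\omega)$. Then the right side, again denoted $v$, is càdlàg in $H$ on $[0,T_1)$, and there

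$$|v(t)|^2=|M_0|^2+2\int_0^t\langle y,v\rangle ds+2\int_0^t(v(s-),dM_s)+[M]_t. \tag{4}$$

We will combine this with a consequence of Davis' inequality:

$$\mathbb E\sup_t\Big|\int_0^t(\phi(s-),dM_s)\Big|\le C\big(\mathbb E\sup_t|\phi(t-)|^2\big)^{1/2}\big(\mathbb E[M]_{T_1}\big)^{1/2}. \tag{5}$$

If $M$ is square integrable and $\mathbb E\int_0^{T_1}(\|v\|_V^p+\|y\|_{V^*}^{p'})ds<\infty$, then stopping and (5) give $\mathbb E\sup_{t<T_1}|v(t)|^2<\infty$ and

$$\mathbb E|v(t)|^2=\mathbb E|M_t|^2+2\mathbb E\int_0^t\langle y,v\rangle ds\qquad(t<T_1). \tag{6}$$

If $v$ and $M$ are continuous in $H$ on $[0,T_1]$, then (4) extends to $t=T_1$.

**(S) Compactness for stable convergence** [JM]. Let $x_m$ be random variables in a compact metric space $S$. There are a subsequence and a probability measure $Q$ on $\Omega\times S$, with first marginal $\mathbb P$, such that

$$\mathbb E\,F(\cdot,x_m)\to\mathbb E_QF.$$

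This holds for every $F(\omega,x)$ that is measurable in $\omega$, continuous in $x$, and satisfies $\mathbb E\sup_x|F|<\infty$.

The next lemma is a stochastic Bihari inequality of the kind developed in [RS, G]. We give a short proof using the Azéma–Yor identity [AY].

**Lemma 3.** *Let $D\ge0$ be continuous and adapted, with running maximum $D^*$. Let $g\ge0$ be progressive with integrable paths, $M$ a continuous local martingale with $M_0=0$, and $\theta$ a gauge. Let $0<a<b$ and $K\ge0$. Suppose that on an event $\Omega_0$,*

$$\int_0^Tg\,ds\le K,\qquad D_t\le a+\int_0^tg(s)\theta(D_s^*)\,ds+M_t\quad(t\le T).$$

*Then*

$$\mathbb P(\Omega_0\cap\{D_T^*\ge b\})\le(K+1)\Big/\int_a^b\frac{dr}{\theta(r)}.$$

*Proof.* Put $X_t=a+\int_0^tg\,\theta(D^*)ds+M_t$ and $\Theta(x)=\int_a^xdr/\theta(r)$. Let

$$\tau=\inf\Big\{t:D_t>X_t\text{ or }\int_0^tg\,ds>K\Big\}\wedge T.$$

Since $X^*$ increases only when $X=X^*$, integration by parts gives

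$$\Theta(X_t^*)=\frac{X_t^*-X_t}{\theta(X_t^*)}+\int_0^t\frac{dX_s}{\theta(X_s^*)}.$$

We have $X\ge0$ on $[0,\tau]$ and $D^*\le X^*$ on $[0,\tau)$. Hence, for $t\le\tau$,

$$0\le\Theta(X_t^*)\le1+K+\int_0^t\frac{dM_s}{\theta(X_s^*)}.$$

The right side, stopped at $\tau$, is a nonnegative local martingale. Thus $\mathbb E\,\Theta(X_\tau^*)\le1+K$. On $\Omega_0$ we have $\tau=T$ and $D_T^*\le X_T^*$. Markov's inequality finishes the proof. ∎

**Lemma 4.** *Let $v_i,v_i'$ be adapted processes with paths in $\mathcal E$. Let $\varepsilon_i\ge0$ be random variables and $M^i$ continuous local martingales starting at $0$.*

*(i) Suppose $\|v_i\|_{\mathcal E_0}$ and $\varepsilon_i$ are bounded in probability. Suppose that, for stopping times $\tau_i\le T$,*

$$|v_i(t)|^2\le\varepsilon_i+\mathcal C_t(v_i)+M_t^i\qquad(0\le t\le\tau_i).$$

*Then $|v_i|_{\tau_i}$ is bounded in probability. If all $\tau_i=T$, so is $\|v_i\|_{\mathcal E}$.*

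*(ii) Suppose $\|v_i\|_{\mathcal E}$ and $\|v_i'\|_{\mathcal E}$ are bounded in probability, $\varepsilon_i+\|v_i-v_i'\|_{\mathcal E_0}\to0$ in probability, and*

$$|v_i(t)-v_i'(t)|^2\le\varepsilon_i+\mathcal D_t(v_i,v_i')+M_t^i\qquad(0\le t\le T).$$

*Then $|v_i-v_i'|_T\to0$ in probability. This also holds for double indices $i=(n,m)$, when convergence is understood in the iterated sense $\lim_n\limsup_m\mathbb E(|\cdot|\wedge1)=0$.*

*Proof.* (i) Put $D_t=|v_i(t\wedge\tau_i)|^2+|v_i|_0^2$. By (A4a), Lemma 3 applies with $g=f$ and $\theta=\gamma$ on the event

$$\Big\{\|v_i\|_{\mathcal E_0}\le R,\quad R^2+\varepsilon_i+K_R\le a,\quad\int_0^Tf\,ds\le K\Big\}.$$

Choose $R$, and then $a$ and $K$, so that this event has probability close to one, uniformly in $i$. Then let $b\to\infty$.

If $\tau_i=T$, consider the event where $\|v_i\|_{\mathcal E_0},|v_i|_T\le R$ and $K_R,\varepsilon_i\le K$. There (A4b) gives $K^{-1}\int_0^t\|v_i\|_V^pds\le2K+M_t^i$. Apply Lemma 3 with $g=0$ and $\theta(r)=r$.

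(ii) Put $d_i=v_i-v_i'$ and $D_t=|d_i(t)|^2+|d_i|_0^2$. By (A3) and Lemma 3,

$$\begin{aligned}\mathbb P(|d_i|_T^2\ge b)\le{}&\mathbb P(\|v_i\|_{\mathcal E}\vee\|v_i'\|_{\mathcal E}>R)+\mathbb P(K_R>K)\\&+\mathbb P\big(\varepsilon_i+|d_i|_0^2+K\kappa_R(\|d_i\|_{\mathcal E_0})>a\big)+(K+1)\Big/\int_a^b\frac{dr}{\theta_R(r)}.\end{aligned}$$

Take the upper limit in $i$, iterated if $i=(n,m)$. Then let $a\to0$, $K\to\infty$ and $R\to\infty$, in this order. ∎

**Lemma 5.** *Let $x_n$ be random variables in a separable reflexive space $X$, bounded in probability. Suppose $\ell(x_n)$ converges in probability for every $\ell$ in a set with dense span in $X^*$. Then there is a random $x\in X$ such that $\ell(x_n)\to\ell(x)$ in probability for every $X^*$-valued random variable $\ell$.*

*Proof.* Pass to a subsequence along which convergence is almost sure for a countable family with dense span. By Fatou's lemma, $\liminf\|x_n\|<\infty$ almost surely along this subsequence. Reflexivity gives a unique $x(\omega)$ representing the limits, and $x$ is measurable by Pettis' theorem.

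For the original sequence, the assertion now holds for finitely valued $\ell$ in the span of the countable family. It extends to general $\ell$ by approximation, since $x_n$ is bounded in probability. ∎

## 3. Approximate solutions

The union of the spaces $C([-h,0];V_n)$ is dense in $\mathcal E_0$. For $h>0$, this follows by reflection, mollification in time and piecewise linear approximation. For $h=0$ it is clear. Hence there are finitely valued, $\mathcal F_0$-measurable $\psi_n\in C([-h,0];V_n)$ with $\psi_n\to\psi$ in $\mathcal E_0$ almost surely.

Let $\Pi_n$ be the nearest-point projection of $\mathcal L$ onto the closed convex set

$$\{z:z=P_nz,\ \|z\|_{\mathcal L}\le n\}.$$

These sets increase, contain $0$, and have dense union. Thus $\Pi_n$ is $1$-Lipschitz, $\Pi_n0=0$, and $\Pi_nz\to z$.

Given $\delta_n>0$, put $u_n=\bar u_n=\psi_n$ on $[-h,0]$. For $t\ge0$, put

$$\bar u_n(t)=u_n((t-\delta_n)^+),\qquad Y_n=A(\bar u_n),\qquad G_n=B(\bar u_n),\qquad Z_n=\Pi_nG_n,$$

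$$u_n(t)=u_n(0)+\int_0^tP_nY_n\,ds+\int_0^tZ_n\,dW. \tag{7}$$

By nonanticipativity, this defines $u_n$ explicitly on successive intervals of length $\delta_n$.

**Proposition 6.** *The $\delta_n$ can be chosen so that $\|u_n-\bar u_n\|_{\mathcal E}\to0$ in probability and $\|u_n\|_{\mathcal E}+\|Y_n\|_{\mathbb V^*}+\|G_n\|_{\mathbb L}$ is bounded in probability.*

*Proof.* Fix $n$, and let $\tau_n=\inf\{t\ge0:|u_n(t)|\ge n\}\wedge T$. The path $\bar u_n(\cdot\wedge\tau_n)$ has $\mathcal E$-norm at most an integer $R_n$ that does not depend on $\delta_n$. By (A2) and nonanticipativity,

$$\|1_{(0,\tau_n)}Y_n\|_{\mathbb V^*}\le K_{R_n}.$$

So the drift integral in (7) is $1/p$-Hölder on $[0,\tau_n]$, with constant at most $C_nK_{R_n}$. Since $\|Z_n\|_{\mathcal L}\le n$, Kolmogorov's criterion bounds the expected $1/4$-Hölder norm of the stochastic integral, independently of $\delta_n$.

Define

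$$\eta_n(t)=\sup_{0\le s\le t}\Big(\|u_n(s)-\bar u_n(s)\|_V+\big||u_n(s)|^2-|\bar u_n(s)|^2\big|\Big)+2\int_0^t|\langle Y_n,u_n-\bar u_n\rangle|\,ds.$$

The preceding bounds show that $\eta_n(\tau_n)\to0$ in probability as $\delta_n\to0$, for fixed $n$. Choose $\delta_n$ so that $\mathbb P(\eta_n(\tau_n)>1/n)\le1/n$.

Itô's formula gives, for $0\le t\le T$,

$$|\bar u_n(t)|^2\le|\psi_n(0)|^2+\eta_n(t)+\mathcal C_t(\bar u_n)+2\int_0^t(u_n,Z_n\,dW).$$

By Lemma 4(i), $|\bar u_n|_{\tau_n}$ is bounded in probability. On $\{\tau_n<T\}$ its square is at least $n^2-\eta_n(\tau_n)$. Hence $\mathbb P(\tau_n<T)\to0$, and so $\eta_n(T)\to0$ in probability.

A second application of Lemma 4(i), now on $[0,T]$, bounds $\|\bar u_n\|_{\mathcal E}$ in probability. The remaining bounds follow from (A2). ∎

## 4. The projection error vanishes

Put

$$\alpha_{n,m}=\sup_{t\le T}\Big|\int_0^t\langle Y_n,(I-P_n)u_m\rangle ds\Big|,\qquad \beta_{n,m}=\sup_{t\le T}\Big|\int_0^t(G_n-Z_n,Z_m)_{\mathcal L}\,ds\Big|.$$

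**Proposition 7.** *Along a subsequence,*

$$\lim_n\limsup_m\mathbb E\big[(\alpha_{n,m}+\beta_{n,m})\wedge1\big]=0.$$

*Proof.* We first let $m\to\infty$ in the sense of stable convergence. The limit $v$ need not satisfy $P_nv\to v$ in $\mathbb V$. We show that this convergence does hold after subtracting a small, adapted, absolutely continuous corrector. The corrector is then handled by integration by parts.

**Step 1. Reduction to bounded processes.** Set $T_1=T+1$ and

$$\Gamma_n(t)=\sup_{0\le s\le t}|u_n(s)|^2+\int_0^t\big(\|u_n\|_V^p+\|Y_n\|_{V^*}^{p'}+\|G_n\|_{\mathcal L}^2\big)ds.$$

For $L\in\mathbb N$, let $\sigma_n=\inf\{t:\Gamma_n(t)\ge L\}\wedge T$. On $\{|u_n(0)|^2\ge L\}$, replace all four processes $u_n,Y_n,G_n,Z_n$ by zero. Elsewhere, keep them up to $\sigma_n$ and continue them on $(\sigma_n,T_1]$ by

$$u_n'=-P_nJu_n,\qquad Y_n=-Ju_n,\qquad G_n=Z_n=0.$$

On that interval, $(|u_n|^2)'=-2\|u_n\|_V^p=-2\|Y_n\|_{V^*}^{p'}$. So the modified processes satisfy (7) on $[0,T_1]$, together with $Z_n=\Pi_nG_n$ and

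$$\Gamma_n(T_1)\le2L. \tag{8}$$

They agree with the original processes on $[0,T]$, except on an event whose probability tends to $0$ as $L\to\infty$, uniformly in $n$. By a diagonal argument, it suffices to treat the modified processes for fixed $L$. Write $N_n=\int_0^\cdot Z_n\,dW$.

**Step 2. The stable limit is a semimartingale.** By (8), the variables $x_m=(u_m,Y_m,Z_m,u_m(T_1))$ lie in a product $S$ of closed balls in

$$L^p(0,T_1;V)\times L^{p'}(0,T_1;V^*)\times L^2(0,T_1;\mathcal L)\times H.$$

With the weak topologies, $S$ is compact and metrizable. Apply (S), and denote the coordinates on $S$ by $(v,y,z,\zeta)$.

Let $\mathcal G_t^0$ be generated by $\mathcal F_t$ and the restrictions of $v,y$ to $(0,t)$. Let $(\mathcal G_t)$ be its usual augmentation under $Q$. The $\sigma$-field $\mathcal G_s^0$ is generated by the multiplicative class of functions

$$\Phi=1_F\,\varphi(v|_{(0,s)},y|_{(0,s)}),$$

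where $F\in\mathcal F_s$ and $\varphi$ is bounded and weakly continuous. Each $\Phi(\cdot,x_m)$ is $\mathcal F_s$-measurable. Thus $\mathbb E[\Phi(\cdot,x_m)(N_n(t)-N_n(s))]=0$ for $t\ge s$. Letting $m\to\infty$ shows that $N_n$ is a $(\mathcal G_t^0)$-martingale under $Q$. By continuity, it is also a $(\mathcal G_t)$-martingale.

Put $\chi=\zeta-\int_0^{T_1}y\,ds\in V^*$. For $m\ge k$, (7) gives $P_k\chi(x_m)=P_k(u_m(0)+N_m(T_1))$. Hence $\mathbb E_Q|P_k\chi|^2\le2L$ for every $k$, and so $\chi\in L^2(Q;H)$. Let $M$ be the càdlàg martingale

$$M_t=\mathbb E_Q[\chi\mid\mathcal G_t].$$

We allow $M$ to jump, because the measures $\|Z_m\|_{\mathcal L}^2ds$ might concentrate.

For $e\in V_k$, $s<s'$ and $\Phi$ as above,

$$\mathbb E_Q\Big[\Phi\int_s^{s'}\Big\langle v(t)-\int_0^ty\,dr-\chi,\ e\Big\rangle dt\Big]=0.$$

Indeed, the expression in square brackets is bounded, and continuous on $S$. At $x_m$, with $m\ge k$, the inner pairing equals $(N_m(t)-N_m(T_1),e)$, so the expectation vanishes before the limit.

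By conditioning, we may replace $\chi$ by $M_t$ in this identity. It follows that

$$s\longmapsto\int_0^s\Big\langle v(t)-\int_0^ty\,dr-M_t,\ e\Big\rangle dt$$

has increments after time $s$ with zero conditional mean given $\mathcal G_s^0$. By continuity, the same holds given $\mathcal G_s$. This process is therefore a continuous martingale of finite variation, so it vanishes. Thus

$$v(t)=\int_0^ty\,ds+M_t\qquad dt\otimes Q\text{-almost everywhere}.$$

We use the version of $v$ given by (I).

**Step 3. A corrector.** Solve

$$w_n'=P_nJ(P_nv-v-w_n),\qquad w_n(0)=0,$$

and put

$$\phi_n=P_nv-w_n,\qquad r_n=\phi_n-v,\qquad \xi_n=Jr_n.$$

We claim that, in $Q$-probability,

$$\|r_n\|_{\mathbb V}+\|\xi_n\|_{\mathbb V^*}+\sup_{t\le T}|w_n(t)|\to0. \tag{9}$$

By (3), $\mathbb E_Q\sup_t|\phi_n|^2<\infty$ for each $n$. Since $\phi_n=\int_0^\cdot P_n(y-\xi_n)ds+P_nM$, we have

$$|\phi_n(t)|^2=|P_nM_0|^2+2\int_0^t\langle y-\xi_n,\phi_n\rangle ds+2\int_0^t(\phi_n(s-),dM_s)+[P_nM]_t. \tag{10}$$

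Young's inequality gives

$$\langle y-\xi_n,\phi_n\rangle\le-\tfrac12\|r_n\|_V^p+C\big(\|v\|_V^p+\|y\|_{V^*}^{p'}\big).$$

Together with (5), this yields

$$\sup_n\mathbb E_Q\Big[\sup_{t\le T_1}|\phi_n(t)|^2+\int_0^{T_1}\|r_n\|_V^p\,ds\Big]<\infty. \tag{11}$$

Every subsequence therefore has a further subsequence along which $\phi_n\rightharpoonup\phi$ in $L^p(dt\otimes Q;V)$ and $\xi_n\rightharpoonup\xi$ in $L^{p'}(dt\otimes Q;V^*)$. The limits are progressive. Testing against elements of $V_k$ shows that $\phi=\int_0^\cdot(y-\xi)ds+M$, and that $\phi_n(T)\rightharpoonup\phi(T)$ in $L^2(Q;H)$.

Compare the expectation of (10) at time $T$ with (6) for $\phi$. Weak lower semicontinuity of the norm gives

$$\limsup_n\mathbb E_Q\int_0^T\langle\xi_n,\phi_n\rangle ds\le\mathbb E_Q\int_0^T\langle\xi,\phi\rangle ds.$$

Applying (6) to $\phi-v=-\int_0^\cdot\xi\,ds$, we obtain

$$\limsup_n\mathbb E_Q\int_0^T\|r_n\|_V^p\,ds\le\mathbb E_Q\int_0^T\langle\xi,\phi-v\rangle ds=-\tfrac12\mathbb E_Q|\phi(T)-v(T)|^2\le0.$$

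Hence the first two terms of (9) tend to zero along the whole sequence.

For the third term, note that $P_kr_n=-\int_0^\cdot P_k\xi_n\,ds$ when $n\ge k$. So, for fixed $k$,

$$\sup_{t\le T}|P_kr_n(t)|\to0\quad\text{in }Q\text{-probability}. \tag{12}$$

Subtract (4) from (10), and use $|P_nM_0|\le|M_0|$ and $[P_nM]\le[M]$. This gives

$$|r_n(t)|^2\le2\int_0^t\big(\langle y,r_n\rangle-\langle\xi_n,\phi_n\rangle\big)ds+2\int_0^t(r_n(s-),dM_s)-2(r_n(t),v(t)).$$

Each of the three terms on the right tends to zero uniformly on $[0,T]$ in probability:

* For the first, use the convergence just proved.
* For the second, split $M=P_kM+(I-P_k)M$. The first part tends to zero by (12). By (5) and (11), the expected supremum of the second part is at most $C(\mathbb E_Q|(I-P_k)\chi|^2)^{1/2}$. This tends to zero as $k\to\infty$, uniformly in $n$.
* For the third, use $|(r_n,v)|\le|P_kr_n||v|+|r_n||(I-P_k)v|$, together with (11) and (12). A càdlàg path has relatively compact range, so $\sup_{t\le T}|(I-P_k)v(t)|\to0$ almost surely.

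Since $w_n=-P_nr_n$, claim (9) follows.

**Step 4. Conclusion.** Define $\alpha_n,\beta_n$ like $\alpha_{n,m},\beta_{n,m}$, with $(v,z)$ in place of $(u_m,Z_m)$. For fixed $n$ and $\omega$, these are continuous functions on $S$. This is because $\{1_{(0,t)}g:t\le T\}$ is norm compact for every $g$ in $\mathbb V^*$ or $\mathbb L$. By (S),

$$\lim_m\mathbb E[(\alpha_{n,m}+\beta_{n,m})\wedge1]=\mathbb E_Q[(\alpha_n+\beta_n)\wedge1].$$

We have $(I-P_n)v=-r_n-w_n$. Integration by parts in $V_n$ gives

$$\int_0^t\langle Y_n,(I-P_n)v\rangle ds=-\int_0^t\langle Y_n,r_n\rangle ds-(u_n(t),w_n(t))+\int_0^t\langle\xi_n,u_n\rangle ds+\int_0^t(w_n,dN_n).$$

By Step 2, the last term is a continuous local martingale under $Q$. Its quadratic variation on $[0,T]$ is at most $2L\sup_{t\le T}|w_n|^2$. So (8) and (9) give $\alpha_n\to0$ in $Q$-probability.

Finally, $\|G_n-Z_n\|_{\mathcal L}\le\|G_n\|_{\mathcal L}$, and $G_n-Z_n=(I-P_n)G_n$ wherever $\|G_n\|_{\mathcal L}\le n$. Hence

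$$\beta_n\le\sqrt{2L}\,\Big(\|(I-P_n)z\|_{\mathbb L}+\|z\,1_{\{\|G_n\|_{\mathcal L}>n\}}\|_{\mathbb L}\Big).$$

The set in the indicator has Lebesgue measure at most $2L/n^2$. Thus $\beta_n\to0$ almost surely. ∎

## 5. Proof of Theorem 1

We work along the subsequence from Proposition 7.

**Step 1. Convergence in $C([-h,T];H)$.** For $m>n$,

$$(P_nY_n-P_mY_m,u_n-u_m)=\langle Y_n-Y_m,u_n-u_m\rangle+\langle Y_n,(I-P_n)u_m\rangle.$$

The variational inequality for nearest-point projections gives

$$(G_m-Z_m,Z_n-Z_m)_{\mathcal L}\le0,\qquad (G_n-Z_n,Z_n)_{\mathcal L}\ge0.$$

Expanding $\|G_n-G_m\|_{\mathcal L}^2$ around $Z_n-Z_m$, we get

$$\|Z_n-Z_m\|_{\mathcal L}^2\le\|G_n-G_m\|_{\mathcal L}^2+2(G_n-Z_n,Z_m)_{\mathcal L}.$$

Itô's formula for $|u_n-u_m|^2$ therefore yields

$$|\bar u_n(t)-\bar u_m(t)|^2\le\varepsilon_{n,m}+\mathcal D_t(\bar u_n,\bar u_m)+2\int_0^t(u_n-u_m,(Z_n-Z_m)\,dW),$$

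where

$$\begin{aligned}\varepsilon_{n,m}={}&|\psi_n(0)-\psi_m(0)|^2+2\alpha_{n,m}+2\beta_{n,m}+\sup_{t\le T}\big||\bar u_n-\bar u_m|^2-|u_n-u_m|^2\big|\\&+2\|Y_n-Y_m\|_{\mathbb V^*}\big(\|u_n-\bar u_n\|_{\mathcal E}+\|u_m-\bar u_m\|_{\mathcal E}\big).\end{aligned}$$

By Propositions 6 and 7, $\varepsilon_{n,m}\to0$ in the iterated sense. Lemma 4(ii) gives

$$\lim_n\limsup_m\mathbb E\big(|\bar u_n-\bar u_m|_T\wedge1\big)=0.$$

By the triangle inequality, $(\bar u_n)$ is Cauchy in probability in $C([-h,T];H)$. Hence $u_n$ and $\bar u_n$ converge in this sense to a continuous adapted process $u$ with history $\psi$.

**Step 2. The limit equation.** For fixed $k$, apply Itô's formula to $|P_k(u_n-u_m)|^2$. By Step 1 and Proposition 6, every term other than $\|P_k(Z_n-Z_m)\|_{\mathbb L}^2$ tends to zero in probability as $n,m\to\infty$. So that term does too.

Thus $P_kZ_n$ converges in $\mathbb L$ in probability. By (7), $\int_0^tP_kY_n\,ds$ also converges in probability, for every $t$.

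Lemma 5 now gives weak limits $u\in\mathbb V$, $Y\in\mathbb V^*$ and $Z\in\mathbb L$ of $u_n$, $Y_n$ and $Z_n$. In particular, $u$ has paths in $\mathcal E$. The indefinite integrals of $Y$ and $Z$ are adapted, so these processes are progressive. Passing to the limit in each coordinate of (7), we obtain

$$u(t)=\psi(0)+\int_0^tY\,ds+\int_0^tZ\,dW.$$

Next write

$$Z_n^*u_n-Z^*u=Z_n^*(u_n-u)+(Z_n-Z)^*P_ku+(Z_n-Z)^*(I-P_k)u.$$

Letting $n\to\infty$ and then $k\to\infty$ shows that the left side tends to zero in $L^2(0,T;U)$ in probability. So the stochastic integrals in Itô's formula for $|u_n(T)|^2$ converge to the one for $|u(T)|^2$. Comparing the two formulas gives

$$2\int_0^T\langle Y_n,u_n\rangle ds+\|Z_n\|_{\mathbb L}^2\longrightarrow2\int_0^T\langle Y,u\rangle ds+\|Z\|_{\mathbb L}^2\quad\text{in probability}. \tag{13}$$

**Step 3. Minty's argument, path by path.** For an $\mathcal E$-valued random variable $v$, put

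$$\Delta_n(v)=2\int_0^T\langle Y_n-A(v),\bar u_n-v\rangle ds+\|Z_n-\Pi_nB(v)\|_{\mathbb L}^2.$$

Since $\Pi_n$ is $1$-Lipschitz, $\Delta_n(v)\le\mathcal D_T(\bar u_n,v)$. Expand $\Delta_n(v)$, and use (13), Lemma 5, Proposition 6 and the convergence $\Pi_nB(v)\to B(v)$ in $\mathbb L$. We find that, in probability,

$$\Delta_n(v)\to\Delta(v):=2\int_0^T\langle Y-A(v),u-v\rangle ds+\|Z-B(v)\|_{\mathbb L}^2.$$

Choose a countable symmetric set $\mathcal W$ of functions $w$ as in (A1), with $\|w\|_{\mathcal E}\le1$ and with dense span in $\mathbb V$. Pass to a subsequence along which, almost surely, $|\bar u_n-u|_T\to0$ and

$$\Delta_n(u-\lambda w)\to\Delta(u-\lambda w)\qquad\text{for all }w\in\mathcal W,\ \lambda\in\mathbb Q\cap[0,1].$$

By Fatou's lemma, $\liminf_n\|\bar u_n\|_{\mathcal E}<\infty$ almost surely along this subsequence.

Fix such an $\omega$, and an integer $R$ larger than both this lower limit and $\|u\|_{\mathcal E}+1$. Apply (A3) for the infinitely many $n$ with $\|\bar u_n\|_{\mathcal E}\le R$. Since $\psi_n\to\psi$ in $\mathcal E_0$, we get

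$$\Delta(u-\lambda w)\le K_R\,\theta_R(\lambda^2).$$

Taking $\lambda=0$ gives $Z=B(u)$. For rational $\lambda\in(0,1]$,

$$2\int_0^T\langle Y-A(u-\lambda w),w\rangle ds\le K_R\,\frac{\theta_R(\lambda^2)}{\lambda}.$$

The right side tends to zero along some rational sequence $\lambda\downarrow0$. Otherwise $\theta_R(r)\ge c\sqrt r$ near $0$ for some $c>0$, contradicting $\int_0^1dr/\theta_R=\infty$.

By (A1), $\int_0^T\langle Y-A(u),w\rangle ds\le0$ for every $w\in\mathcal W$. Symmetry and density give $Y=A(u)$. Thus $u$ solves (2).

**Step 4. Uniqueness and continuous dependence.** Let $u^i$ and $u$ be any solutions, with histories $\psi^i\to\psi$ in $\mathcal E_0$ in probability. By (I),

$$|u^i(t)|^2=|\psi^i(0)|^2+\mathcal C_t(u^i)+M_t^i,$$

$$|u^i(t)-u(t)|^2=|\psi^i(0)-\psi(0)|^2+\mathcal D_t(u^i,u)+\widetilde M_t^i,$$

where $M^i,\widetilde M^i$ are continuous local martingales starting at $0$. Lemma 4(i) bounds $\|u^i\|_{\mathcal E}$ in probability. Lemma 4(ii) then gives $|u^i-u|_T\to0$ in probability. Taking a constant sequence of solutions with history $\psi$ proves uniqueness. ∎

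## 6. Comparisons and examples

### 6.1 Earlier theorems

**Röckner–Zhu–Zhu.** In the notation of [RZZ], suppose $\mathbb H=H_0$ and $\mathcal N_1\asymp\|\cdot\|_V^p$. This is the setting of their Navier–Stokes and semilinear applications.

Their (H5) gives (A2), and their (H4) gives (A3). Their (H1) and (H5) make $A:\mathcal E\to\mathbb V^*$ norm-to-weak continuous. This gives (A1), and extends their (H2) to all of $\mathcal E$ by density. Together with their bound on $B$, it gives (A4).

So Theorem 1 contains the existence and uniqueness assertion of [RZZ, Theorem 4.2] in this setting. Their framework also permits a second pivot space and a stronger functional $\mathcal N_1$. We make no claim about that additional structure.

**Röckner–Shang–Zhang.** Conditions (H1)–(H5) of [RSZ] imply the hypotheses of Corollary 2 with a polynomial $\Lambda$. The corollary uses neither their compact embedding nor their assumption that $B$ is continuous in the $H$-norm. Gradient-dependent noise need only satisfy the three inequalities of the corollary.

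**Agresti–Veraar.** Take [AV, Assumption 3.1], with drift $-A_0(x)x+F(x)+f$ and noise $B_0(x)x+G(x)+g$. Let $|x|,|y|\le n$ and $w=x-y$. For small $\epsilon>0$, their ellipticity condition gives

$$-2\langle A_0(x)w,w\rangle+(1+\epsilon)\|B_0(x)w\|_{\mathcal L}^2\le-c_n\|w\|_V^2+C_n|w|^2.$$

Put $X=1+\|x\|_V+\|y\|_V$. Their exponents satisfy $\beta_j\in(1/2,1)$ and $\rho_j(2\beta_j-1)\le2-2\beta_j$. By interpolation, the remaining differences of the coefficients, measured in $V^*$ and $\mathcal L$, are at most

$$C_nX|w|+C_n\sum_j(X|w|)^{2-2\beta_j}\|w\|_V^{2\beta_j-1}\le\epsilon'\|w\|_V+C_{n,\epsilon'}X|w|,$$

for any $\epsilon'>0$. Young's inequality gives the first hypothesis of Corollary 2 with $p=2$. The third follows from $(\rho_j+1)(2\beta_j-1)\le1$. The second is their coercivity assumption. This recovers existence and uniqueness in [AV, Theorems 3.4 and 3.5] for separable spaces.

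### 6.2 Examples

Let $\mu$ be any probability measure on $[-h,0]$, and write $g^\mu(t)=\int g(t+r)\,\mu(dr)$. For Hilbert-space-valued $g$, Jensen's inequality and Fubini's theorem give

$$\int_0^t\|g^\mu\|^2ds\le\int_{-h}^t\|g\|^2ds. \tag{14}$$

**A degenerate equation with delayed gradient noise.** Let $O\subset\mathbb R^d$ be any open set, and let $p>\max(2,d)$. Take $H=L^2(O)$, and let $V$ be the closure of $C_c^\infty(O)$ in the norm $|x|+\|\nabla x\|_{L^p}$. With a real Brownian motion $W$, consider

$$du=\Big[\operatorname{div}(|\nabla u|^{p-2}\nabla u)+\int F(u(t),u(t+r))\,\mu(dr)\Big]dt+\sigma\,\big(|\nabla u|^{p/2}\big)^\mu\,dW.$$

Here $|\nabla u|$ is the pointwise Euclidean norm. Put $q=p+2(p-d)/d$. Assume $F\in C^1(\mathbb R^2)$ and

$$\sigma^2\le\frac{8(p-1)}{p^2},\qquad |F(a,b)|\le C(|a|+|b|),\qquad |\nabla F(a,b)|\le C(1+|a|^q+|b|^q).$$

*Then Theorem 1 applies.* Conditions (A1) and (A2) follow from dominated convergence and Hölder's inequality.

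For (A3), the Cauchy–Schwarz inequality gives, for $a,b\in\mathbb R^d$,

$$\frac{4(p-1)}{p^2}\big(|a|^{p/2}-|b|^{p/2}\big)^2\le\big(|a|^{p-1}-|b|^{p-1}\big)(|a|-|b|)\le\big(|a|^{p-2}a-|b|^{p-2}b\big)\cdot(a-b).$$

By (14), the $p$-Laplacian and the noise together contribute at most $C_R\|u-v\|_{\mathcal E_0}$ to $\mathcal D_t(u,v)$. With $k=\|u\|_{L^\infty}^q+\|v\|_{L^\infty}^q$, the reaction term contributes at most

$$C\int_0^t(1+k+k^\mu)\,|u-v|_s^2\,ds.$$

The Gagliardo–Nirenberg inequality $\|x\|_{L^\infty}^q\le C\|\nabla x\|_{L^p}^p|x|^{q-p}$ bounds $\int_0^T(k+k^\mu)ds$ on bounded subsets of $\mathcal E$. This proves (A3).

Finally, $\sigma^2<2$, and

$$\mathcal C_t(u)\le-(2-\sigma^2)\int_0^t\|\nabla u\|_{L^p}^p\,ds+C\|u\|_{\mathcal E_0}^p+C\int_0^t|u|_s^2\,ds.$$

This gives (A4).

The example combines degeneracy, memory in the highest-order noise term, and an embedding that is not compact when $O=\mathbb R^d$. It lies outside the frameworks of [LR1, RSZ, AV, RZZ].

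**Navier–Stokes equations with delayed convection and transport noise.** Let $O\subset\mathbb R^2$ be any open set, and take $p=2$. Let $H$ and $V$ be the closures of the compactly supported smooth solenoidal fields in $L^2$ and $H^1$. Let $\mathsf P$ be the orthogonal projection onto $H$. Consider, in $V^*$,

$$du=\big[\nu\Delta u-(u^\mu\cdot\nabla)u\big]dt+\sum_k\mathsf P\big[(\sigma_k\cdot\nabla)u^\mu\big]dW^k.$$

Assume the fields $\sigma_k$ are measurable and $\sum_k(\sigma_k(x)\cdot\xi)^2\le\nu_0|\xi|^2$ for some $\nu_0<2\nu$.

*Then Theorem 1 applies.* For $w=u-v$, skew-symmetry and Ladyzhenskaya's inequality bound the convective contribution to the integrand of $\mathcal D_t$ by

$$2\|w^\mu\|_{L^4}\|\nabla v\|_{L^2}\|w\|_{L^4}\le\epsilon\big(\|\nabla w\|_{L^2}^2+\|\nabla w^\mu\|_{L^2}^2\big)+C_\epsilon\|\nabla v\|_{L^2}^2\,|w|_s^2.$$

Choose $2\epsilon<2\nu-\nu_0$. Then (14) gives

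$$\mathcal D_t(u,v)\le C\int_0^t\|\nabla v\|_{L^2}^2\,|w|_s^2\,ds+C\|w\|_{\mathcal E_0}^2,$$

$$\mathcal C_t(u)\le-(2\nu-\nu_0)\int_0^t\|\nabla u\|_{L^2}^2\,ds+C\|u\|_{\mathcal E_0}^2.$$

These imply (A3) and (A4). Conditions (A1) and (A2) follow from bilinearity, (14) and the bound $\|(u^\mu\cdot\nabla)u\|_{V^*}\le C\|u^\mu\|_{L^4}\|u\|_{L^4}$.

The delayed Navier–Stokes result of [RZZ] requires a bounded smooth domain or a torus, and noise without derivatives.
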